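\documentclass[english,12pt]{smfart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}
\def\AA{{\mathbf A}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[The number of Lipschitz pieces]{The number of Lipschitz pieces of a $p$-adic semi-algebraic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\QQ_p$. A locally $1$-Lipschitz semi-algebraic function $f:X\subset K^m\to K$ is known to be piecewise Lipschitz. We determine how many pieces may be needed, in terms of the degree $D$ of its graph, up to a factor depending only on $m$. The answer is $D^m$ if the Lipschitz constant may depend on $f$, and $D^{m+1}$ if it may not. The second bound holds with constant $1$ when $p\gg_m D^m$. For small $p$, keeping the constant $1$ takes polynomially many pieces, and the bound $O(D^{m+1})$ fails for $m\ge2$. We also give an exact formula for the least number of pieces, valid for subanalytic functions and in families.
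\end{abstract}

\maketitle

\section*{Introduction}

For a real polynomial $f$ of degree $D\ge2$, the set where $|f'|\le1$ consists of at most $D-1$ intervals, and $f$ is $1$-Lipschitz on each of them. Over a finite extension $K$ of $\QQ_p$ there are no intervals to count, and the degree alone does not always control the number of pieces. The function $x^p/p$ is locally $1$-Lipschitz on $\cO_K$, yet a set on which it is $1$-Lipschitz lies in a single residue class.

That finitely many pieces always suffice is the main theorem of Cluckers, Comte and Loeser \cite{CCL}, a $p$-adic counterpart of a theorem of Kurdyka \cite{Ku}. It says that a locally $\varepsilon$-Lipschitz semi-algebraic or subanalytic function $f:X\subset K^m\to K$ is $C$-Lipschitz, for some $C$, on each part of a finite definable partition. Cluckers and Halupczok \cite{CH} showed that one can take $C=\varepsilon$. Versions for other valued fields are proved in \cite{CCL2}, \cite{CFL} and \cite{CHR}. By \cite{CFL}, for a fixed formula and large $p$, the number of pieces is bounded independently of $K$. These proofs rest on cell decomposition or logical compactness, and to our knowledge no estimate for the number of pieces in terms of the degree has been given. We prove:

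\begin{quote}
If $f$ is semi-algebraic and its graph has degree $D$, then $O_m(D^m)$ pieces suffice in the theorem of \cite{CCL}. With $O_m(D^{m+1})$ pieces one can take $C/\varepsilon$ independent of $f$, and $C=\varepsilon$ if $p\gg_m D^m$.
\end{quote}

The implied constants are explicit and independent of $K$, and all three exponents are optimal. One would like to have $C=\varepsilon$ with $O(D^{m+1})$ pieces for every fixed $K$. We show that this is false for $m\ge 2$, and we prove a polynomial bound instead.

\subsection*{}
Over the reals, estimates of this kind go back to Yomdin's bounds on near-critical values \cite{Yo}; see \cite{BN} for polynomial bounds on parametrizations. They use connectedness in an essential way.

Our first step replaces the count of pieces by a count of points. Join two points of $X$ when they violate the Lipschitz inequality. By the ultrametric inequality, this graph has no induced path on four vertices. Greedy colouring of such graphs is optimal (Chv\'atal \cite{Chv}), and the theorem of \cite{CH} allows one to carry it out definably. So the least number of pieces is the largest size of a clique. For a related use of Dilworth's lemma in the real plane, see \cite{ACP}.

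\subsection*{}
On the graph of $f$, a clique looks like a ladder: its points lie nearly above one another, and their tangent spaces are nearly horizontal. Suppose that $m=1$ and that $p$ is large. Continue the branch through each point of the ladder for as long as it stays analytic and $1$-Lipschitz. If $k$ branches stop in the same ball, the Riemann--Hurwitz formula over the residue field gives $k/2$ critical points of a generic linear form. Different balls give different critical points, and there are at most $D(D-1)$ of them.

In several variables we apply this to a generic curve section in each ball. The main point is that the critical points found in the various sections form a ladder again, now on a polar variety. This allows an induction on the dimension, in which the degree is multiplied by $O_m(D)$ at each step. The use of polar varieties in Lipschitz geometry goes back to Mostowski \cite{Mo}.

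\section{Terminology and known results}

\subsection{}
Throughout, $K$ is a finite extension of $\QQ_p$, with valuation ring $\cO_K$, uniformizer $\pi$, residue field of cardinality $q$, and norm $|x|=q^{-\ord x}$. Tuples carry the maximum norm. \emph{Definable} means either semi-algebraic or globally subanalytic, with parameters from $K$. A function is \emph{locally $C$-Lipschitz} if each point of its domain has a neighbourhood in the domain on which it is $C$-Lipschitz. We use the following result, whose proof should be read together with \cite[Remark 2.1.16]{CCL2}.

\begin{theorem}[{\cite[Theorem 3.5]{CH}}]\label{known}
Let $f_v:X_v\subset K^m\to K$, for $v\in Y$, be a definable family of locally $C$-Lipschitz functions, with total space $X\subset K^m\times Y$. Then $X$ has a finite definable partition such that each $f_v$ is $C$-Lipschitz on the fibre over $v$ of each part.
\end{theorem}

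\begin{definition}
For definable $f:X\subset K^m\to K$, let $N(f,C)$ be the least number of parts in a definable partition of $X$ into sets on which $f$ is $C$-Lipschitz. Call $S\subset X$ \emph{$C$-expanded} if $|f(x)-f(x')|>C|x-x'|$ for all distinct $x,x'\in S$.
\end{definition}

\subsection{}\label{deg}
Let $f$ be semi-algebraic, with graph $\Gamma\subset K^{m+1}$. Call a point of $\Gamma$ regular of dimension $d$ if $\Gamma$ is a $K$-analytic submanifold of dimension $d$ near it. By the dimension theory of \cite{SvdD}, regular points are dense in $\Gamma$, and the Zariski closure $V_d$ of those of dimension $d$ is empty or of pure dimension $d$. The \emph{degree} of $f$ is $\sum_{d=0}^m\deg V_d$. For continuous $f$ on an open set, it is the least degree of a nonzero polynomial $F$ with $F(x,f(x))=0$. The complexity of $X$ then plays no role.

\begin{definition}
Let $V\subset\AA^\nu$ be a variety, possibly reducible, over a valued field. Let $x=(x_1,\dots,x_m)$ and $y$ be linear forms on $\AA^\nu$; by default they are the coordinates of $\AA^{m+1}$. A smooth rational point $z$ of $V$ is \emph{horizontal} if $dx$ is injective on $T_zV$ and $dy=\sum\xi_j\,dx_j$ on $T_zV$ for some $\xi$ with $|\xi|\le1$. For $A\geq 1$, an \emph{$A$-ladder} is a finite set of horizontal points such that
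\[
|y(z)-y(z')|>A\,|x(z)-x(z')|
\]
for any two distinct points $z,z'$ of it. A \emph{ladder} is a $1$-ladder.
\end{definition}

These conditions are stable under small motions of the points.

\begin{lem}\label{dict}
{\rm(1)} Let $f$ be semi-algebraic and locally $1$-Lipschitz, with an $A$-expanded set of $N$ points. Then there are $A$-ladders in the $V_d(K)$ with $N$ points in total.

{\rm(2)} Suppose that a hypersurface of degree at most $D$ in $\AA_K^{m+1}$ has an $A$-ladder of $N$ points. Then $N(f,A)\ge N$ for some locally $1$-Lipschitz semi-algebraic $f$ of degree at most $D$ on an open subset of $K^m$.
\end{lem}

\begin{proof}
(1) Move the corresponding points of $\Gamma$ slightly, so that each is regular of some dimension $d$ and smooth on $V_d$. Then $|dy|\le|dx|$ on the tangent space. A linear form on a subspace of $K^m$ extends to $K^m$ with the same norm, so the point is horizontal.

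(2) Move the points so that their $x$-coordinates are distinct. Near each of them, the hypersurface is the graph of a $1$-Lipschitz function on a small ball. Take the union of these graphs.
\end{proof}

\section{Statement of the main results}

Put $c_m=2^{m(m+1)/2}$ for $m\geq -1$.

\begin{theorem}[Main theorem]\label{main}
For $m,D\ge1$ there is an integer $M\ge1$, depending only on $m$ and $D$, with the following property. For every $K$ and every locally $\varepsilon$-Lipschitz semi-algebraic function $f:X\subset K^m\to K$ of degree at most $D$:
\begin{itemize}
\item[(a)] $N(f,C)\le c_{m-1}D^m$ for some $C$, depending on $f$;
\item[(b)] $N(f,\varepsilon/|M|)\le c_mD^{m+1}$;
\item[(c)] $N(f,\varepsilon)\le c_mD^{m+1}$ if $p>c_{m-1}D^m$;
\item[(d)] $N(f,\varepsilon)\le(2^mD)^{18m^3[K:\QQ_p]}$ for every $p$.
\end{itemize}
\end{theorem}

The next result shows that the exponents in (a), (b) and (c) are optimal, including the one in the condition on $p$. Its last part shows that for $m\geq 2$ this condition cannot be dropped, even at the cost of a factor depending on $K$.

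\begin{theorem}[Optimality]\label{sharp}
Fix $K$, $m\ge1$ and $C\ge1$, and let $D,E\ge2$ be integers. In each of the following cases there is a locally $1$-Lipschitz semi-algebraic function $f$, on an open subset of $K^m$, with the stated properties.
\begin{itemize}
\item[(a)] $\deg f\le2E$, and $N(f,C')\ge E(E-1)^{m-1}$ for all $C'$.
\item[(b)] $\deg f\le D$ and $N(f,C)\ge D(D-1)^m$.
\item[(c)] If $p<E^m$: $\deg f\le mE$ and $N(f,1)\ge q$.
\item[(d)] If $D$ is large: $\deg f\le D$ and $N(f,C)\ge\gamma D^{m+1}(\log D)^{\lfloor m/2\rfloor}$, where $\gamma=\gamma(K,m,C)>0$.
\end{itemize}
\end{theorem}

The reduction to ladders is provided by the following exact formula, which also covers subanalytic functions.

\begin{theorem}[The least number of pieces, in families]\label{minmax}
In the situation of Theorem \ref{known}, there is a finite definable partition $X_1,\dots,X_L$ of $X$ such that, for all $v$ and $j$:
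\begin{itemize}
\item[(1)] $X_{j,v}$ is open and closed in $X_v$, and $f_v$ is $C$-Lipschitz on it;
\item[(2)] $X_{j,v}$ is nonempty if and only if $X_v$ has a $C$-expanded subset of $j$ points.
\end{itemize}
In particular, $N(f_v,C)$ is the largest cardinality of a $C$-expanded subset of $X_v$.
\end{theorem}

Thus the pieces in Theorem \ref{main} can be taken relatively open. In (b), (c) and (d) they can be chosen uniformly in any semi-algebraic family of functions of degree at most $D$.

\section{Some results on critical points of curves}

\subsection{}\label{conv}
We denote by $\Omega$ an algebraically closed field of characteristic zero, complete for a non-archimedean norm with $|\Omega^\times|=\RR_{>0}$. Any field of characteristic zero with a real non-archimedean norm embeds in such a field. \emph{Generic} parameters over $\Omega$ are variables carrying the Gauss norm. After adjoining them we pass to the completed algebraic closure. Put
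\[
\kappa_n=\max_{1\le j\le n}|j|^{-1}.
\]
This equals $1$ if the residue characteristic is $0$ or larger than $n$.

The first lemma is a form of the usual bound on the different; compare \cite{CTT}. It applies to the partial derivatives with respect to generic parameters.

\begin{lem}\label{der}
Let $L_0$ be a complete non-archimedean field of characteristic zero, with a derivation $\partial$ such that $|\partial a|\le|a|$ for all $a$. If $L/L_0$ has degree $n$, then $|\partial u|\le|u|/|n|$ for all $u\in L$.
\end{lem}

\begin{proof}
Assume $\partial u\ne0$ and fix $\rho>1$. Choose a basis $(e_i)$ of $L$ with $\max|a_ie_i|\le\rho|\sum a_ie_i|$ for all $a_i\in L_0$, and put $\partial_0(\sum a_ie_i)=\sum(\partial a_i)e_i$. The operator $(\partial u)^{-1}(\partial-\partial_0)$ is $L_0$-linear. Its commutator with multiplication by $u$ is $1-(\partial u)^{-1}[\partial_0,u]$, and has trace zero. So $(\partial u)^{-1}[\partial_0,u]$ has trace $n$. Its diagonal entries have norm at most $\rho^2|u|/|\partial u|$. Let $\rho$ tend to $1$.
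\end{proof}

\begin{definition}
Let $V\subset\AA^\nu_\Omega$ be smooth of pure dimension $e\ge1$, with $x:V\to\AA^e$ finite, and let $z$ be horizontal. Expand the local inverse of $x$ at $z$ in homogeneous terms,
\[
\sigma_z(x(z)+u)=z+\sum_{j\ge1}\sigma_{z,j}(u).
\]
The \emph{radius} $r_z\in(0,\infty]$ is the supremum of the $r$ such that this series converges for $|u|<r$ and $\|y\circ\sigma_{z,j}\|\,r^j\le r$ for all $j\ge1$, where $\|\cdot\|$ is the Gauss norm. Write $U_z$ for the open polydisc of radius $r_z$ around $x(z)$. The \emph{sheet} of $z$ is $\sigma_z(U_z)$.
\end{definition}

\begin{lem}\label{sheet}
{\rm(1)} The function $y\circ\sigma_z$ is $1$-Lipschitz on $U_z$. All points of the sheet are horizontal of radius $r_z$.

{\rm(2)} The radius is unchanged by extension of $\Omega$. It is also unchanged if $V$ is replaced by the preimage of the line through $x(z)$ of direction $(\theta,1)$, with $\theta$ generic, and $x$ is replaced by $x_e$.

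{\rm(3)} Distinct points of a ladder have disjoint sheets. Hence a point of $\AA^e$ lies in $U_z$ for at most $\deg V$ points $z$ of a ladder.
\end{lem}

\begin{proof}
The inequalities defining $r_z$ say that $y\circ\sigma_z$ varies by at most $r$ on the open polydisc of radius $r$. This does not depend on the centre, and (1) follows. For (2), note that $|g(\theta,1)|=\|g\|$ for homogeneous $g$.

The map $x$ is \'etale along a sheet. So if two sheets meet, the smaller is contained in the larger, by the identity theorem. For two points of a ladder this contradicts (1).
\end{proof}

\subsection{}\label{red}
For the rest of this section, $\cC\subset\AA^\nu_\Omega$ is a smooth closed curve of degree at most $n$, and $t,y$ are affine linear functions with $t:\cC\to\AA^1$ finite. Horizontality and radii refer to $(t,y)$. Let $\lambda$ be generic over $\Omega$, and put
\[
\ell=y-\lambda t,\qquad W=\{|t|\le1,\ |y|\le1\}\subset\cC .
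\]

We use standard facts on the canonical reduction $\widetilde W$ of the affinoid $W$; see \cite[6.3--6.4]{BGR}. It is a reduced affine curve, compatible with extension of $\Omega$. A morphism of affinoids is finite if and only if its reduction is, and then the rings of power-bounded functions are finite over one another as well. The formal fibres of $W\to\widetilde W$ are connected \cite{Bo}.

The map $(\tilde t,\tilde y)$ is finite, and $\tilde\lambda$ is transcendental over the residue field of $\Omega$. So at each place at infinity of $\widetilde W$,
\begin{equation}\label{poles}
\ord\tilde\ell=\min(\ord\tilde t,\ord\tilde y)<0 .
\end{equation}
Hence $\tilde\ell$ is finite, and $\ell$ is a finite map of degree at most $n$ from $W$ to the closed unit disc.

Suppose $\kappa_n=1$, so that $\tilde\ell$ is separable on each component. Then the number of zeros of $d\ell$ in the formal fibre of $w\in\widetilde W$, counted with multiplicity, is
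\begin{equation}\label{kato}
2\delta_w+\sum_{\beta}\ord_\beta d\tilde\ell .
\end{equation}
Here $\beta$ runs over the branches at $w$, and $\delta_w$ is the colength of the local ring in its normalization.

This formula is well known (cf.\ \cite{Ka}), and we recall the reason. Lifting a basis shows that the ring of power-bounded functions on $W$ is free over that of the disc. Over a residue disc it splits, by Hensel's lemma, into factors indexed by points $w$. The zeros of the discriminant of such a factor count the zeros of $d\ell$. By Weierstrass preparation, their number is the order of the reduced discriminant, which is (\ref{kato}).

\begin{prop}\label{tame}
Suppose $\kappa_n=1$. Suppose that $\cC$ has $k$ horizontal points of radius exactly $r<\infty$ with $t=0$ and $|y|\le r$. Then $d\ell$ has at least $k/2$ zeros, counted with multiplicity, with $|t|=r$ and $|y|\le r$.
\end{prop}

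\begin{proof}
Rescale so that $r=1$. The sheet of one of the given points is open and closed in $W\cap\{|t|<1\}$, and lies in one formal fibre. So it equals that fibre. On the sheet, $dy/dt$ has constant reduction in the residue field of $\Omega$, so $|d\ell/dt|=1$. By (\ref{kato}), the sheet reduces to a smooth point of $\widetilde W$ at which $\tilde\ell$ is a local coordinate. Since $|dt/d\ell|=1$, the function $\tilde t$ has a simple zero there. This gives $k$ distinct marked points of $\widetilde W$.

At a point with $b\ge2$ branches one has $2\delta_w\ge2(b-1)\ge b$. Give to each irreducible component $Z$ of $\widetilde W$ the following weight: the number of zeros of $d\tilde\ell$ on its normalization where $\tilde t\neq0$, plus the number of points with $\tilde t\neq0$ where it meets another component. By (\ref{kato}), it suffices to show that a component with $k_Z\ge1$ marked points has weight at least $k_Z/2$.

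On the smooth projective model of $Z$, let $P_\infty$ be the set of places at infinity, and $P_0$ the set of other places where $\tilde t=0$. Put $a=\deg\tilde\ell$ and $a_0=\sum_{\beta\in P_0}\ord_\beta\tilde t$. By (\ref{poles}), $a_0\le\deg\tilde t\le a\le n$, so all ramification is tame. The form $d\tilde\ell$ has $a+\#P_\infty$ poles. At $\beta\in P_0$ its order is at most $\ord_\beta d\tilde t=\ord_\beta\tilde t-1$, since $\tilde\lambda$ is transcendental. So the number of its zeros outside $P_0$ is at least
\[
-2+(a+\#P_\infty)-(a_0-\#P_0)\ \ge\ (\#P_0-1)+(a-a_0).
\]
Since $\#P_0\ge k_Z$, this is at least $k_Z/2$, unless $P_0$ consists of one marked point and $a=a_0=1$.

In that case $Z$ is an affine line with coordinate $\tilde t$, and $\tilde y$ has degree at most $1$ in $\tilde t$. If $Z$ meets another component, it does so where $\tilde t\ne0$, and we are done.

Otherwise $Z$ lifts to a connected component of $W$, which $t$ maps isomorphically onto the closed unit disc. The corresponding sheet then extends over that disc, with $y=\sum b_jt^j$, $|b_1|\le1$ and $|b_j|<1$ for $j\ge2$. The extended sheet is open and closed in $\{|t|\le1\}$. By compactness in the Berkovich space of $\cC$, this splitting persists over a disc of some radius $R>1$, so the section converges there. For $R$ close to $1$ we have $|b_j|R^j\le R$ for all $j\ge1$. This contradicts $r=1$.
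\end{proof}

In small residue characteristic we have a weaker statement. It is a variant of a theorem of Dwork and Robba \cite{DR}.

\begin{prop}\label{wild}
Suppose $\kappa:=\kappa_n>1$. If $\cC$ has a horizontal point $z$ of radius $r<\infty$ with $t=y=0$, then $d\ell$ has a zero with $|t|,|y|\le\kappa^4r$.
\end{prop}

\begin{proof}
Rescale so that $\kappa^4r=1$, and suppose that $d\ell$ has no zero on $W$. Then $\partial=d/d\ell$ acts on the affinoid algebra $\cA$ of $W$. Let $L_0$ be the completed fraction field of the Tate algebra in $\ell$. The algebra $\cA\otimes L_0$ is a product of fields of degree at most $n$ over $L_0$, and the supremum norm on $\cA$ is the maximum of their norms. By Lemma \ref{der}, $\|\partial u\|\le\kappa\|u\|$.

As $|j!|\ge\kappa^{1-j}$, the $j$-th Taylor coefficient of $u$ at $z$ has norm at most $\kappa^{2j-1}\|u\|$ for $j\geq1$. So the local inverse of $\ell$ converges for $|\ell|<\kappa^{-2}$. Along it, $t=\sum_{j\ge1}a_j\ell^j$ with $|a_1|=1$ and $|a_j|\le\kappa^{3(j-1)}$. This series is an automorphism of the open disc of radius $\kappa^{-3}$, on which $|y|=|\ell+\lambda t|\le\kappa^{-3}$. Hence $r\ge\kappa^{-3}$, a contradiction.
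\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{minmax}]
All constructions are definable uniformly in $v$, which we omit. Join $x,x'\in X$ by an edge if $|f(x)-f(x')|>C|x-x'|$. The cliques are the $C$-expanded sets, and the independent sets are those on which $f$ is $C$-Lipschitz.

No four points induce a path. Indeed, let $\rho$ be the largest of the numbers $C|x-x'|$ and $|f(x)-f(x')|$ on four given points. The conditions $C|x-x'|<\rho$ and $|f(x)-f(x')|<\rho$ define two equivalence relations, and at least one of them has several classes. If the first does, no edge joins two of its classes. If not, all edges between different classes of the second are present. But a path on four vertices is connected, and so is its complement.

By Theorem \ref{known}, $X$ has a partition into independent definable sets $X'_1,\dots,X'_L$. For definable $Z\subset X$ put $I_0=\emptyset$, and let $I_i$ consist of $I_{i-1}$ and the points of $Z\cap X'_i$ with no neighbour in $I_{i-1}$. Then $I(Z):=I_L$ is a definable maximal independent subset of $Z$. Put
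\[
X_j=I\bigl(X\setminus(X_1\cup\dots\cup X_{j-1})\bigr).
\]

We claim that any nonempty clique $S$ disjoint from $X_1\cup\dots\cup X_j$ extends by a point of $X_j$. Note that $\#S\le L$. Choose $a\in X_j$ with as many neighbours in $S$ as possible, and suppose that $s\in S$ is not one of them. By maximality of $X_j$, the point $s$ has a neighbour $a'\in X_j$. By the choice of $a$, some $s'\in S$ is a neighbour of $a$ and not of $a'$. Then $a,s',s,a'$ is an induced path, which is impossible.

Hence $X_j\ne\emptyset$ implies that there is a clique of $j$ points. In particular $X_{L+1}=\emptyset$, so $X_1,\dots,X_L$ cover $X$. Conversely, a clique of $j$ points meets $j$ parts, and the nonempty parts come first. This proves (2).

Finally let $U$ be a ball such that $f$ is $C$-Lipschitz on $U\cap X$. By the ultrametric inequality, all points of $U\cap X$ have the same neighbours. By maximality, the first $X_j$ which meets $U$ contains $U\cap X$. So every $X_j$ is open in $X$, and therefore also closed.
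\end{proof}

Theorem \ref{main} will be deduced from the following geometric statement.

\begin{prop}\label{ladder}
Let $V\subset\AA_\Omega^{m+1}$ have pure dimension $d\le m$ and degree at most $D$.

{\rm(1)} If the residue characteristic is $0$ or larger than $c_{d-1}D^d$, every ladder in $V$ has at most $c_dD^{d+1}$ points.

{\rm(2)} Put $n=(2^mD)^{m+1}$ and suppose $\kappa:=\kappa_n>1$. Then every $\kappa^{6m}$-ladder in $V$ has at most $(m+1)n^{m+1}$ points.
\end{prop}

\begin{proof}
The cases $d=0$ and $D=1$ are clear, so we exclude them.

\medskip\noindent\textbf{Step 1. Reduction to a hypersurface.}
Let $S$ be an $A$-ladder, and discard the components of $V$ which miss $S$. The residue field is infinite, so there is a linear map $\phi:\Omega^m\to\Omega^d$ of norm at most $1$ which is isometric on $dx(T_zV)$ for all $z\in S$. Then $S$ is an $A$-ladder for $(\phi\circ x,y)$. The closure of the image of $V$ under $(\phi\circ x,y)$ is a hypersurface of degree at most $D$ in $\AA^{d+1}$. After a small motion, $S$ maps to smooth points of it, and these form an $A$-ladder.

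\medskip\noindent\textbf{Step 2. The induction.}
Put $D_1=D$, $D_{s+1}=2^{s-1}(D-1)$ and $n_s=D_1\cdots D_s$. Then
\[
\sum_{i\le s}(D_i-1)\le D_{s+1},\qquad n_{s+1}=c_{s-1}D(D-1)^s .
\]
Let $1\le s\le d+1$ and $e=d+1-s$. A \emph{system of level $s$} consists of polynomials $F_1,\dots,F_s$ on $\AA^{d+1}$ with $\deg F_i\le D_i$, and linear forms $x_1,\dots,x_e,y$. We now write $V=\{F_1=\dots=F_s=0\}$, and consider only ladders at whose points the $dF_i$ are independent. Step 1 provides a system of level $1$. At level $d+1$, a ladder has at most $n_{d+1}$ points by B\'ezout's theorem.

Given an $A$-ladder $S$ of level $s\le d$, we shall construct a system of level $s+1$, over an extension of $\Omega$, and a set $S^+$ as follows.
\begin{itemize}
\item In case (1), with $A=1$: $S^+$ is a ladder and $\#S\le n_s+2\,\#S^+$.
\item In case (2), with $A\ge\kappa^6$: $S^+$ is an $A\kappa^{-6}$-ladder and $\#S\le n+n\,\#S^+$.
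\end{itemize}
This suffices. In case (1) it gives the bound
\[
\sum_{j=0}^d2^jn_{j+1}=\sum_{j=0}^dc_jD(D-1)^j\le c_dD^{d+1}.
\]
In case (2) it gives $n+n^2+\dots+n^{d+1}$, since $n_{d+1}\le n$.

\medskip\noindent\textbf{Step 3. Slices and their critical points.}
By the implicit function theorem, an $A$-ladder persists under small changes of the system. So we may assume that the $dF_i$ are independent everywhere on $V$, that $x:V\to\AA^e$ is finite, and that $x(z)$ is a regular value for each $z\in S$.

Let $\theta_1,\dots,\theta_{e-1},\tau_1,\dots,\tau_{e-1},\lambda$ be generic, and put $\hat x_j=x_j-\theta_jx_e$ for $j<e$. For $z\in S$ and $a\in\Omega$ consider the slice
\[
\cC_{z,a}=V\cap\{\hat x=\hat x(z)+a\tau\}.
\]
For $a\ne0$ it is the generic fibre of $\hat x$. For $a=0$ it is, away from $x^{-1}(x(z))$, the generic fibre of the map with components $(x_j-x_j(z))/(x_e-x_e(z))$. By generic smoothness, and since $x(z)$ is a regular value, the $dF_i$ and $d\hat x_j$ are independent along each slice. So the slices are smooth curves of degree at most $n_s$, on which $x_e$ is finite.

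We change $y$ slightly, over $\Omega$, so that $dy$ and $dx_e$ have no common zero on any slice. This excludes only finitely many hyperplanes of linear forms, because the slices with $a\neq0$ all come from the same generic fibre. From now on, radii refer to this $y$.

Put $\ell=y-\lambda x_e$. The zeros of $d\ell$ on a slice are the solutions of $dy/dx_e=\lambda$, so they are simple. Let $F_{s+1}$ be the Jacobian determinant of $(F_1,\dots,F_s,\hat x,\ell)$, which has degree at most $D_{s+1}$. On a slice it has the same divisor as $d\ell$. So at a zero $c$ of $d\ell$ on $\cC_{z,a}$, the differentials of $F_1,\dots,F_{s+1},\hat x$ are independent. The new system will be $(F_1,\dots,F_{s+1};\hat x,\ell)$, up to an adjustment of $\ell$, and $S^+$ will consist of such points $c$.

At such a point, $d\ell=\sum\hat\xi_j\,d\hat x_j$ on $T_cV$ for some $\hat\xi$. By B\'ezout's theorem, $c$ has degree at most $n_{s+1}$ over the completion $L_0$ of $\Omega(\theta,\tau,\lambda)$. Differentiate the identities $F_i(c)=0$ and
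\[
x_j(c)-x_j(z)=\theta_j\bigl(x_e(c)-x_e(z)\bigr)+a\tau_j
\]
with respect to the parameters. The derivatives of $c$ lie in $T_cV$. With $h=\ell(c)-\ell(z)$ we obtain
\begin{equation}\label{env}
\frac{\partial h}{\partial\theta_j}=\hat\xi_j\bigl(x_e(c)-x_e(z)\bigr),\qquad
\frac{\partial h}{\partial\tau_j}=a\,\hat\xi_j,\qquad
\frac{\partial\,\ell(c)}{\partial\lambda}=-x_e(c).
\end{equation}

By Lemma \ref{sheet}(3), at most $n_s$ points of $S$ have infinite radius. Let $S'$ be the set of the others.

\medskip\noindent\textbf{Step 4. Case (1).}
For $z\in S'$, let $B_z\subset\Omega^{e+1}$ be the closed ball of radius $r_z$ around $(x(z),y(z))$. For each ball $B$ which occurs, choose one $z$ with $B_z=B$, and let $k_B$ be the number of $z'\in S'$ with $B_{z'}=B$. For such $z'$ the ladder inequality gives $|x(z)-x(z')|<r_z$. By Lemma \ref{sheet}, the points $\sigma_{z'}(x(z))$ are $k_B$ distinct horizontal points of $\cC_{z,0}$, all of radius $r_z$. Since $n_s\le n_d\le c_{d-1}D^d$, Proposition \ref{tame} applies. It gives at least $k_B/2$ zeros $c$ of $d\ell$ on $\cC_{z,0}$ with
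\begin{equation}\label{where}
|x_e(c)-x_e(z)|=r_z,\qquad|y(c)-y(z)|\le r_z .
\end{equation}
Let $S^+$ be the set of all these points.

Let $c,c^*$ come from different balls, with chosen points $z,z^*$ and $r_z\ge r_{z^*}$. Put $\rho=|y(z)-y(z^*)|$. If $\rho>r_z$, then $|y(c)-y(c^*)|=\rho$. If $\rho\le r_z$, then $|x(z)-x(z^*)|<r_z$, and $r_{z^*}<r_z$ because the balls differ. In that case (\ref{where}) gives $|x_e(c)-x_e(c^*)|=r_z$. In both cases,
\begin{equation}\label{sep}
\max\bigl(|x_e(c)-x_e(c^*)|,\,|y(c)-y(c^*)|\bigr)\ \ge\ \rho\ >\ |x(z)-x(z^*)|\ \ge\ |\hat x(c)-\hat x(c^*)| .
\end{equation}
In particular $c\ne c^*$, so $\#S'\le2\,\#S^+$.

Suppose $e\ge2$. Then $n_{s+1}\le n_d$, so the degree of $L_0(c,c^*)/L_0$ is a product of two integers of norm $1$. By Lemma \ref{der}, the derivations in (\ref{env}) do not increase norms on this field, nor on $L_0(c)$. Since $|h|\le r_z$, the first formula of (\ref{env}) and (\ref{where}) give $|\hat\xi|\le1$. So each $c\in S^+$ is horizontal for the new system. The third formula gives
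\[
|x_e(c)-x_e(c^*)|\le|\ell(c)-\ell(c^*)|,
\]
and then the same bound holds for $|y(c)-y(c^*)|$. By (\ref{sep}),
\[
|\ell(c)-\ell(c^*)|>|\hat x(c)-\hat x(c^*)| .
\]

There remain pairs from the same ball, for which $\hat x(c)=\hat x(c^*)$, and the case $e=1$, in which $\hat x$ is empty and horizontality is automatic. For these it suffices that $\ell$ be injective on $S^+$. We arrange this by a small change of the linear form $\ell$, keeping $F_{s+1}$ fixed. Then $S^+$ is a ladder.

\medskip\noindent\textbf{Step 5. Case (2).}
For $z\in S'$, let $Y_z\subset\Omega$ be the closed disc of radius $Ar_z/\kappa$ around $y(z)$. If $Y_{z'}\subset Y_z$, the ladder inequality gives $x(z')\in U_z$. By Lemma \ref{sheet}(3), each $Y_{z'}$ is contained in $Y_z$ for at most $n$ points $z$. Keeping one point for each minimal disc, we get at least $\#S'/n$ points whose discs are pairwise disjoint.

For such a point $z$, choose $a\in\Omega$ with $|a|=r_z/\kappa$. By Lemma \ref{sheet}, $\sigma_z(x(z)+(a\tau,0))$ is a horizontal point of $\cC_{z,a}$ of radius $r_z$. Proposition \ref{wild} gives a zero $c$ of $d\ell$ on $\cC_{z,a}$ with $|h|\le\kappa^4r_z$. Let $S^+$ consist of one such $c$ for each $z$ kept. Lemma \ref{der} and the second formula of (\ref{env}) give $|\hat\xi|\le\kappa^6$.

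For two such points $z,z^*$, the number $\rho=|y(z)-y(z^*)|$ exceeds $Ar_z/\kappa$, $Ar_{z^*}/\kappa$ and $A|x(z)-x(z^*)|$. Therefore
\[
|\ell(c)-\ell(c^*)|=\rho>A\,|\hat x(c)-\hat x(c^*)| .
\]
After multiplying $\ell$ by a constant of norm $\kappa^{-6}$, the set $S^+$ is an $A\kappa^{-6}$-ladder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\varepsilon$ by the largest power of $q$ not exceeding it, and rescaling $f$, we may assume $\varepsilon=1$. By Theorem \ref{minmax} and Lemma \ref{dict}, it suffices to bound the $A$-ladders in each $V_d(K)$, for the relevant $A$, and to add the bounds over $d$. Recall that $\sum\deg V_d\le D$. Part (c) now follows from Proposition \ref{ladder}(1).

\medskip\noindent\textbf{Part (d).}
Let $n$ and $\kappa$ be as in Proposition \ref{ladder}(2). If $p>n$, use (c). Otherwise $\kappa=|p^k|^{-1}$ with $p\le p^k\le n$. Put $a=p^{6mk}$. Choose a slope $\xi\in\cO_K^m$ at each point of a ladder, and sort the points according to $\xi$ modulo $a$. There are at most $n^{6m^2[K:\QQ_p]}$ classes. The class of $\xi^0$ is a $\kappa^{6m}$-ladder for the coordinates $x$ and $(y-\xi^0\cdot x)/a$. Hence
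\[
N(f,1)\le(m+1)^2\,n^{m+1+6m^2[K:\QQ_p]}\le n^{9m^2[K:\QQ_p]}\le(2^mD)^{18m^3[K:\QQ_p]} .
\]

\medskip\noindent\textbf{Part (b).}
We use the familiar device of coarsening the valuation. There are finitely many possible pairs $(d,\deg V_d)$, and $M$ may be replaced by a multiple. So by Step 1 it suffices to treat hypersurfaces of degree at most $D$ in $\AA^{d+1}$.

Put $N=c_dD^{d+1}+1$. Suppose that for each $j\geq1$ some such hypersurface, over some $\Omega$, has a $|j!|^{-1}$-ladder of $N$ points. Take a nonprincipal ultraproduct over $j$, and enlarge its valuation ring by inverting all nonzero integers. We obtain a valued field of residue characteristic zero, a polynomial $F$ of degree at most $D$, and $N$ zeros of $F$ with $|F_x|\le|F_y|\ne0$ which satisfy the ladder inequalities.

This is an existential sentence, so it holds in some algebraically closed, nontrivially valued field of residue characteristic zero. The theory of such fields is complete \cite{Ro}. So the sentence holds in a field $\Omega$ of residue characteristic zero, contrary to Proposition \ref{ladder}(1).

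\medskip\noindent\textbf{Part (a).}
The case $d=0$ is clear. Let $V$ have pure dimension $d\ge1$ and degree $D$ over $\overline K$, and suppose that it has $A$-ladders of $N$ points for all $A$. We show that $N\le c_{d-1}D^d$, by moving a ladder into a hyperplane section.

Take a nonprincipal ultrapower of $\overline K$ over the positive integers, and give it the valuation ring of elements bounded by an element of $\overline K$. Over this field $V$ has a ladder of $N$ points, and $\overline K$ is trivially valued. By quantifier elimination for algebraically closed valued fields, $V$ also has a ladder $S$ of $N$ points over the field of Puiseux series in $T$ over $\overline K$, with the $T$-adic norm. We may assume that no point of $S$ is constant.

Write $u^0$ for the constant term of $u$, so that $|T\,du/dT|=|u-u^0|$. For $z=(x,y)\in S$, the vector $T\,dz/dT$ is tangent to $V$. Horizontality gives $|y-y^0|\le|x-x^0|$, and hence $x\ne x^0$. The ladder inequalities now leave two possibilities.
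\begin{itemize}
\item[(i)] All points have $|x|>1$, and $|x-x'|<|x|$ for any two of them.
\item[(ii)] All points have $|x|\le1$ and the same $x^0$, which we translate to $0$. Any two points then satisfy $|x-x'|<|x|$ or $y^0\ne y'^0$.
\end{itemize}

After a linear change of $x$ over $\overline K$, we have $|x_1|=|x|$ on $S$. Take a sufficiently divisible integer $k$, negative in case (i) and positive in case (ii). Choose $T_z$ with $T_z^k=x_1(z)$, in such a way that equal leading terms of $x_1(z)$ give equal leading terms of $T_z$. Then $z=\gamma_z(T_z)$ for a tuple $\gamma_z$ of Laurent series over $\overline K$. The substitution $T_z\mapsto T$ preserves inequalities between norms, so the $\gamma_z(T)$ are horizontal points of $V$.

They form a ladder. This is clear for a pair in case (ii) with $y^0\ne y'^0$. For any other pair, $T_z$ and $T_{z'}$ have the same leading term, so
\[
|\gamma_{z'}(T_z)-\gamma_{z'}(T_{z'})|\le|T_z/T_{z'}-1|\cdot|x'|=|x_1-x_1'|<|y-y'| .
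\]
Thus $\gamma_z(T_z)$ and $\gamma_{z'}(T_z)$ satisfy the ladder inequality, and hence so do $\gamma_z(T)$ and $\gamma_{z'}(T)$.

This ladder lies in the hyperplane $x_1=T^k$. The tangent vectors $d\gamma_z/dT$ show that the hyperplane is transverse to $V$ at its points. So it is a ladder in a variety of pure dimension $d-1$ and degree at most $D$, in residue characteristic zero. Proposition \ref{ladder}(1) gives $N\le c_{d-1}D^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (b), (c) and (d) it suffices, by Lemma \ref{dict}(2), to construct ladders on hypersurfaces. Below, $\eta$ denotes a sufficiently small element of $K^\times$, chosen anew at each stage.

\medskip\noindent\textbf{Part (b).}
Choose $H$ of degree $D$ with $D$ simple roots in $K$. Choose $P$ of degree $D$ with $D-1$ critical points in $K$ and distinct critical values. The last condition is Zariski open in the critical points, and $u^D-Du$ shows that it is nonempty. For small general $\mu_j$, the hypersurface
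\[
H(y)=\sum_{j=1}^m\mu_jP(u_j)
\]
has $D(D-1)^m$ smooth $K$-points where $dy=0$, with distinct values of $y$. In the coordinates $x=\eta u$ they form a $C$-ladder.

\medskip\noindent\textbf{Part (a).}
Use the preceding hypersurface with $m-1$ variables and degree $E$. It has $N=E(E-1)^{m-1}$ such points $(u^i,y_i)$, and near them it is the graph of analytic functions $g_i$. For small $\delta>0$, define $f(x',s)=g_i(x'/s)$ on the set
\[
\{(x',s)\in K^{m-1}\times K\mid0<|s|\le\delta,\ \ord s\equiv i\bmod N,\ |x'/s-u^i|\le|s|^2\}.
\]
These sets are open and disjoint, and $\deg f\le 2E$. Since $dg_i(u^i)=0$, the gradient of $f$ is $O(|s|)$, so $f$ is locally $1$-Lipschitz. On the $i$-th set, $f$ tends to $y_i$ at the origin. So there are $C'$-expanded sets of $N$ points for every $C'$.

\medskip\noindent\textbf{Part (c).}
Write $p=\sum_{j=1}^me_jE^{j-1}$ with $0\le e_j<E$, and put
\[
g(x)=p^{-1}\prod_jx_j^{e_j}+\eta^{-1}\sum_{j=2}^m(x_j-x_{j-1}^E)^2 .
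\]
Let $t$ run over representatives in $\cO_K$ of the residue field. The implicit function theorem, applied to $\eta g$ at $\eta=0$, gives a point $(t,t^E,t^{E^2},\dots)+O(\eta)$ with $x_1=t$ at which $\partial g/\partial x_j=0$ for $j\ge2$. There $g=t^p/p+O(\eta)$ and $\partial g/\partial x_1=t^{p-1}+O(\eta)$. These $q$ points give a ladder on the graph of $g$.

\medskip\noindent\textbf{Part (d).}
Let $E$ be large, and let $b$ be the largest power of $p$ with $b\le E$. Let $J$ be the set of integers $j\ge1$ with $|\pi|^j>C|b|$, so that $\#J\asymp\log E$. Choose distinct $a_1,\dots,a_E\in K$, and polynomials $P,H$ of degree less than $2E$ with
\[
P(a_i)=a_i/b,\quad P'(a_i)=0,\qquad H(a_i)=0,\quad H'(a_i)=1 .
\]
The function $\varphi(s)=s/(1+s)^2$ satisfies $|\varphi(s)|=|s\varphi'(s)|=\min(|s|,|s|^{-1})$ for $|s|\ne0,1$. Put
\[
R(t)=\sum_{k=1}^E\varphi\Bigl(\frac{t}{\eta b^{2k}}\Bigr),\qquad g(u,t)=P(u)+t^b+R(t)H(u).
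\]
The elements $t=\eta b^{2k}\pi^j$, with $1\le k\le E$ and $j\in J$, have distinct norms. They satisfy $|R(t)|=|tR'(t)|=|\pi|^j$.

For each such $t$ and each $i$, solve $H(u)=-bt^{b-1}/R'(t)$ with $u$ near $a_i$. At the point $(u,t)$,
\[
\frac{\partial g}{\partial t}=0,\qquad\Bigl|\frac{\partial g}{\partial u}\Bigr|\le1,\qquad
|u-a_i|=\frac{|b|\,|t|^b}{|\pi|^j}<\frac{|t|^b}{C},\qquad|g-a_i/b|=|t|^b .
\]
Any two of these points therefore satisfy $|g-g'|>C|u-u'|$. Replace the coordinate $t$ by a small multiple of it. Then the graph of $g$ has a $C$-ladder of $E^2\#J$ points. In one variable, the graph of $P$ has a $C$-ladder of $E$ points.

If the graphs of $g_1$ and $g_2$ have $C$-ladders of $N_1$ and $N_2$ points, then the graph of $g_1(x)+\eta g_2(x'/\eta)$ has one of $N_1N_2$ points. Combine in this way $\lfloor m/2\rfloor$ copies of $g$, and one copy of $P$ if $m$ is odd. This gives a rational function $G$ of $m$ variables.

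Finally consider the hypersurface $H(y)=\eta\,G(x/\eta)$, which has degree at most $(m+2)E$. Since $H$ is an isometry near each $a_i$, it carries a copy of the ladder of $G$ near each level $y=a_i$. Together these form a $C$-ladder of $E^{m+1}(\#J)^{\lfloor m/2\rfloor}$ points.
\end{proof}

\subsection*{What remains open}
For fixed $K$ and $C=\varepsilon$, there is a gap between Theorem \ref{main}(d) and Theorem \ref{sharp}(d). We do not know whether $D^{m+1+o(1)}$ pieces always suffice. We have also not estimated the integer $M$, nor the complexity of the formulas defining the pieces.

\end{document}
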